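\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ot}{\widetilde{\mathrm O}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Weierstrass models and orthogonal modular forms]{Weierstrass models for the Wang--Williams algebras and the Vinberg family in low Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider K3 surfaces with transcendental lattice $T=U\oplus U\oplus L(-1)$, where $L$ is a root lattice. For each of the 147 free algebras of meromorphic modular forms found by Wang and Williams, we give a Weierstrass equation whose parameters freely generate the algebra and invert the period map. For $L=D_n$ with $9\le n\le15$, where the ring of holomorphic modular forms is not free, we identify this ring with an explicit ring of invariants. For $9\le n\le12$ we obtain its Hilbert series in closed form.
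\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be a complex projective K3 surface, and let $U$ be the even unimodular lattice of signature $(1,1)$. We are interested in surfaces with transcendental lattice
\[
T=U\oplus U\oplus L(-1),
\]
where $L$ is a positive-definite root lattice. Periods of holomorphic two-forms on such surfaces lie in a fixed component $\mathcal A(T)$ of $\{Z\in T\otimes\C: Z\cdot Z=0,\ Z\cdot\overline Z>0\}$. Let $\mathrm O^+(T)$ be the group of isometries preserving this component, and let $\Ot(T)$ be the subgroup acting trivially on $T^\vee/T$. A modular form of weight $k$ is an $\Ot(T)$-invariant holomorphic function on $\mathcal A(T)$ that is homogeneous of degree $-k$. These forms make up a graded ring $M_*(\Ot(T))$.

This ring is free for $L=D_n$ with $4\le n\le8$ and for $L=A_n$ with $n\le7$; see \cite{Vin10,Vin18,WW20}. Clingher, Malmendier and Williams \cite{CMW1} showed that in these cases the coefficients of a Weierstrass equation for $\X$ are free generators. They later treated $E_6$ and $E_7$ \cite{CMW2}. The case $E_8$ is due to Hashimoto and Ueda \cite{HU}. Two questions remain.

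The first concerns the other known free algebras for root lattices. Wang and Williams \cite{WW24} found 147 lattices $L$, each with a hyperplane arrangement, for which the modular forms with poles on the arrangement form a free algebra. They expected these algebras to have interpretations in terms of moduli of K3 surfaces. Fourteen of the arrangements are empty and belong to the cases above. Among the others, $A_1\oplus A_2$ was treated by Nagano \cite{Nag} and $A_1\oplus A_1$ by Maeda and Nagano \cite{MN}. Equations for $A_1\oplus A_k$ with $k=3,4,5$ appear in \cite{CMW1}, together with a remark on the moduli spaces for $D_9$, $D_{10}$ and $D_{11}$.

The second question concerns the \emph{Vinberg family} $L=D_n$. Its very general member has a Jacobian elliptic fibration precisely when $n\le15$. By a theorem of Shvartsman and Vinberg \cite{SV}, the ring $M_*(\Ot(T))$ is not free for $n\ge9$, and this is why \cite{CMW1} stops at $n=8$. One may still ask how the coefficients determine the ring. The closest results known to us describe Baily--Borel compactifications as GIT quotients: Odaka and Oshima \cite{OO} do this for all Jacobian elliptic K3 surfaces (see also \cite{NU}), and Laza and O'Grady \cite{LO} for $L=D_{16}$.

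In this article we answer the first question for all 147 algebras, and the second for all $n\le 15$.

\section*{Statement of results}

The lattices of \cite{WW24} are the sums $L=L_0\oplus L_1$ in which
\[
L_0=A_{n_1-1}\oplus\dots\oplus A_{n_r-1},\qquad r\ge0,\quad n_j\ge2,\quad \nu:=n_1+\dots+n_r,
\]
and one of the following holds.
\begin{itemize}
\item Type A (97 cases): $L_1=A_{m-1}$ with $m\ge2$ and $n:=\nu+m\le11$.
\item Type D (45 cases): $L_1=D_m$ with $m\ge4$ and $n:=\nu+m\le11$.
\item Type E (5 cases): $L_1=E_6$ and $L_0\in\{0,A_1,A_2\}$, or $L_1=E_7$ and $L_0\in\{0,A_1\}$.
\end{itemize}
The decomposition determines an arrangement $\HH\subset\mathcal A(T)$, recalled in Section~\ref{ssec:WW}. We write $M^!_*(\Ot(T))$ for the ring of meromorphic modular forms with poles on $\HH$.

One equation covers types A and D. Give $u$ and $z$ the weights $2$ and $3$. Let $\mathcal P_k$ be the span of the monomials $u^i$ and $u^iz$ of weight at most $k$. There is one such monomial in each of the weights $0,2,3,\dots,k$. For $1\le j\le r$, let $\phi_j\in\mathcal P_{n_j}$ have top coefficient $1$.
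\begin{itemize}
\item In type A, let $\phi_0\in\mathcal P_m$ be arbitrary, with top coefficient $\psi$. Put $\phi=\phi_0\phi_1\cdots\phi_r$, $G=1$ and $H=0$.
\item In type D, put $\phi=\phi_1\cdots\phi_r$, and let $G,H\in\C[u]$ have degrees at most $2$ and $m-3$. Replace the top coefficient of $H$ by a parameter $\psi$, by requiring that $u^m$ has coefficient $\psi^2$ in $G^2-u^3H$.
\end{itemize}
Write $\phi=a(u,z^2)+z\,b(u,z^2)$, and set
\[
P=u^3+F_4u+F_6,\qquad s=x+P,\qquad a=a(u,s),\qquad b=b(u,s).
\]
Our Weierstrass equation is
\begin{equation}\label{eq:main}
y^2=s\,x^2+2aG\,x+b^2G^2+(a^2-s\,b^2)H .
\end{equation}
Its \emph{parameters} are $F_4$, $F_6$ and the free coefficients just introduced, including $\psi$. For type E we use Equation~\eqref{eq:E}.

\begin{theorem}\label{thm:free}
For each of the 147 lattices $L=L_0\oplus L_1$, the parameters of the Weierstrass equation are modular forms with poles on $\HH$, and they freely generate $M^!_*(\Ot(T))$. The period of $du\wedge dx/y$ gives an isomorphism from the set of parameter values that define K3 surfaces onto $\Ot(T)\backslash(\mathcal A(T)\setminus\HH)$.
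\end{theorem}

The two equations in the main theorem of \cite{CMW1} are the cases $r=0$, $m=8$ of \eqref{eq:main}.

We turn to holomorphic forms for $T_n=U\oplus U\oplus D_n(-1)$. For $9\le n\le13$ consider
\begin{equation}\label{eq:Dn}
y^2=F(u,x)=x^3+(A_4u^4+A_3u^3)\,x^2+\sum_{j=0}^6B_ju^j\,x+\sum_{j=0}^8C_ju^j .
\end{equation}
Let $R_n$ be the quotient of the polynomial ring $\C[A_j,B_j,C_j,\psi]$ by the following relations.
\[
\begin{array}{|c|l|l|}\hline
n&\text{vanishing conditions}&\text{value of }\psi^2\\\hline\hline
13&\text{none}&A_4\\
12&A_4=0&A_3^2-4B_6\\
11&A_4=B_6=0&C_8\\
10&A_4=B_6=C_8=0&B_5^2-4A_3C_7\\
9&A_4=B_6=C_8=B_5^2-4A_3C_7=0&2A_3^2C_6-A_3B_4B_5-B_5C_7\\\hline
\end{array}
\]
Give $A_j,B_j,C_j,\psi$ the bidegrees $(2,j-2)$, $(4,j-4)$, $(6,j-6)$, $(14-n,1)$. Define a derivation $\partial$ of bidegree $(0,1)$ by $\partial\psi=0$ and $\partial F=F_u-A_3u^2F_x$, where $\partial$ acts on the coefficients of $F$.

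For $n=14,15$ consider instead
\begin{equation}\label{eq:quartic}
y^2=\Phi(u,x)=e\,x^4+q(u)\,x^3+A(u)\,x^2+B(u)\,x+C(u),
\end{equation}
where $e,q,A,B,C$ are binary forms of degrees $0,2,4,6,8$. Let $R_n$ be generated by their coefficients and by $\psi$. The relations are $e=\psi^2$ for $n=15$, and $e=0$, $\operatorname{disc}(q)=\psi^2$ for $n=14$. The coefficients have weight $2$, and $\psi$ has weight $16-n$. Let $\mathcal G$ be the group generated by $\SL$, which acts on the binary forms and fixes $\psi$, and by the substitutions
\begin{equation}\label{eq:subst}
(\Phi,\psi)\longmapsto\big(\mu^{-2}\Phi(u,\mu x+\theta(u)),\ \mu\psi\big),\qquad \mu\in\C^\times,\quad\deg\theta\le2 .
\end{equation}

\begin{theorem}\label{thm:Dn}
\begin{enumerate}
\item For $9\le n\le13$, the period map induces an isomorphism of graded rings
\[
M_*(\Ot(T_n))\cong\bigoplus_k\ker\big(\partial\colon R_n^{k,0}\to R_n^{k,1}\big).
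\]
\item For $n=14,15$, it induces an isomorphism of graded rings $M_*(\Ot(T_n))\cong R_n^{\mathcal G}$.
\item For $9\le n\le12$, the series $\sum_k\dim M_k(\Ot(T_n))\,t^k$ equals
\[
t^2+t^{14-n}+\delta_{n,12}\,t^{14}+[\zeta^0]\,
\frac{(1-\zeta^{-1})(1+t^{14-n}\zeta)\prod_{i=1}^{13-n}(1-t^{2i}\zeta^2)}
{\prod_{j=1}^{2}(1-t^2\zeta^j)\prod_{j=-4}^{2}(1-t^4\zeta^j)\prod_{j=-6}^{2}(1-t^6\zeta^j)} .
\]
Here the fraction is expanded in powers of $t$, and $[\zeta^0]$ is its constant term in $\zeta$.
\end{enumerate}
\end{theorem}

For example, the Hilbert series begin as follows:
\begin{align*}
n=9:&\quad 1+t^8+t^{10}+4t^{12}+3t^{14}+2t^{15}+9t^{16}+\cdots\\
n=10:&\quad 1+t^8+t^{10}+4t^{12}+5t^{14}+11t^{16}+\cdots\\
n=11:&\quad 1+t^8+t^{10}+4t^{12}+2t^{13}+4t^{14}+t^{15}+10t^{16}+\cdots\\
n=12:&\quad 1+t^8+t^{10}+7t^{12}+3t^{14}+17t^{16}+\cdots
\end{align*}

Theorem~\ref{thm:free} confirms the expectation of Wang and Williams in every case. Its proof uses their freeness theorem, whereas that of Theorem~\ref{thm:Dn} does not. We do not express the new generators through Gritsenko lifts, as \cite{CMW1} does in its range. We also do not obtain a dimension formula for $n=13,14,15$.

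\section{Elliptic K3 surfaces and orthogonal modular forms}

\subsection{Periods of Weierstrass equations}
We refer to \cite{SS} for Tate's algorithm and the height pairing. The \emph{frame} $K_\X$ of a Jacobian elliptic K3 surface is the positive-definite lattice with $\mathrm{NS}(\X)=U\oplus K_\X(-1)$, where $U$ is spanned by the fiber and the zero section $O$. Its root lattice $R_\X$ is spanned by fiber components, and $K_\X/R_\X$ is the Mordell--Weil group. The projection of the class of a section to $R_\X^\perp\otimes\mathbb Q$ is its \emph{Shioda vector}, whose norm is the height. The projection to $R_\X^\vee/R_\X$ records the fiber components that the section meets.

Let $V_d$ be the space of polynomials in $u$ of degree at most $d$, viewed as binary forms, and let $V=V_8\oplus V_{12}$. A pair $(f,g)\in V$ defines a K3 surface $y^2=x^3+fx+g$ unless the discriminant $\Delta$ of the cubic vanishes identically, or $f$ and $g$ vanish to orders at least $4$ and $6$ at some point of $\mathbb P^1$ (a \emph{$(4,6)$-point}). Let $V^\circ$ be the set of pairs that define K3 surfaces. Its complement has dimension $13$, and its points are $\SL$-stable. Put $\Lambda=U\oplus U\oplus\Lambda_{16}(-1)$, where $\Lambda_{16}$ is $D_{16}^+$ or $E_8\oplus E_8$. The period of $\omega=du\wedge dx/y$ gives an isomorphism
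\begin{equation}\label{eq:torelli}
V^\circ/\SL\cong\mathrm O^+(\Lambda)\backslash\mathcal A(\Lambda);
\end{equation}
see \cite{Mir}, \cite[Theorem~7.9]{OO} and \cite[Section~2]{NU}.

Let $L\subset\Lambda_{16}$ be primitive, and put $K=L^\perp$ and $\M_T=\Ot(T)\backslash\mathcal A(T)$. A \emph{marking} of $(\X,\omega)$ is a primitive embedding $K\hookrightarrow K_\X$. Since $T$ contains $U\oplus U$, the primitive embedding $K(-1)\hookrightarrow\Lambda$ is unique up to isometry \cite{Nik}. So a marked pair has a period in $\M_T$, and every point of $\M_T$ occurs. By the Torelli theorem, two marked pairs have the same period if and only if they become isomorphic after one marking is changed by the Weyl group of $R_\X$. Forgetting the marking defines a finite map $\M_T\to V^\circ/\SL$. By Baily--Borel, $\M_T$ is a normal open subvariety of $\operatorname{Spec}M_*(\Ot(T))$, of dimension $\rk L+3$.

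A \emph{marked family} consists of a normal irreducible affine variety $W$ with positively graded coordinate ring and a morphism $(f,g)\colon W\to V$, subject to three conditions:
\begin{itemize}
\item the equation is homogeneous for weights of $u,x,y$ that give $\omega$ the weight $-1$;
\item the preimage $W^\circ$ of $V^\circ$ has complement of codimension at least two;
\item the generic member is marked by divisor classes defined over $\C(W)$.
\end{itemize}
The next lemma follows the method of \cite{Vin10,HU}.

\begin{lemma}\label{lem:period}
The period map of a marked family extends to a morphism $p\colon W^\circ\to\M_T$. For $w\in W^\circ$, the point $p(w)$ is represented by any specialization of the generic marking to $w$. A meromorphic modular form of weight $k$ without poles on the image of $p$ pulls back to an element of weight $k$ in $\C[W]$.
\end{lemma}

\begin{proof}
On a dense Zariski-open set, the period map lifts $W^\circ\to V^\circ/\SL$ along a finite map. The closure of its graph is finite and bimeromorphic over the normal space $W^\circ$. Hence $p$ extends holomorphically. Over a disc through $w$, the family has a simultaneous resolution after a finite base change. This defines the specialized marking, which represents $p(w)$ by continuity.

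For $\lambda\in\C^\times$, the point $\lambda\,p(\lambda\cdot w)$ varies continuously in a finite set, so it equals $p(w)$. The pullback of a form of weight $k$ is thus homogeneous of weight $k$. It extends to $W$ by normality, and a homogeneous holomorphic function on $W$ is regular. Applying this to holomorphic forms shows that $p$ is algebraic.
\end{proof}

\begin{lemma}\label{lem:invariants}
Let a connected algebraic group $\mathcal G$ act on the base $W$ of a marked family, preserving the grading and the isomorphism classes of the pairs $(\X,\omega)$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item very general points of $W$ with the same period lie in the same orbit;
\item the image of $p$ contains every point of $\M_T$ whose frame has rank at most $\rk K+1$.
\end{enumerate}
Then $p^*\colon M_*(\Ot(T))\to\C[W]^{\mathcal G}$ is an isomorphism.
\end{lemma}

\begin{proof}
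The map $p$ takes finitely many values on each orbit, so it is invariant. By (b), it is dominant and its image contains the very general point of every prime divisor. By (a), a homogeneous invariant equals $\varphi\circ p$ for a rational function $\varphi$ on $\M_T$. If $\varphi$ had a polar divisor, then $1/\varphi$ would be regular and zero at some point in the image of $p$. This is impossible because $\varphi\circ p$ is regular. By normality, $\varphi$ is regular, and hence is a modular form.
\end{proof}

\subsection{The theorem of Wang and Williams}\label{ssec:WW}
Let $L=L_0\oplus L_1$ be one of the 147 lattices. The arrangement $\HH$ is the union of the $\Ot(T)$-translates of two kinds of hyperplanes:
\begin{itemize}
\item $\lambda^\perp$, where $\lambda$ is a shortest nonzero vector in the dual of a summand $A_{n_j-1}$ of $L_0$;
\item $(v+\lambda)^\perp$, where $v\in U$ has $v^2=2$, and $\lambda\in L^\vee$ is shortest in its class modulo $L$ and has norm greater than $2$.
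\end{itemize}
We use the same letter for the image of $\HH$ in $\M_T$. Wirthm\"uller's generators of the Weyl-invariant weak Jacobi forms for $L_1$ have weights $-k$ and indices $i$, where $(k,i)$ runs through the following list.
\[
\begin{array}{|l|l|}\hline
A_{m-1}&(k,1)\text{ for }k=0,2,3,\dots,m\\
D_m&(0,1),(2,1),(4,1),(m,1),\text{ and }(2k,2)\text{ for }3\le k\le m-1\\
E_6&(0,1),(2,1),(5,1),(6,2),(8,2),(9,2),(12,3)\\
E_7&(0,1),(2,1),(6,2),(8,2),(10,2),(12,3),(14,3),(18,4)\\\hline
\end{array}
\]

\begin{theorem}[{\cite[Theorem~1.2 and Section~5]{WW24}}]\label{thm:WW}
The algebra $M_*^!(\Ot(T))$ is free on $\rk L+3$ generators. Their weights are $4$ and $6$; the numbers $1,2,\dots,n_j-2$ and $n_j$, for each $1\le j\le r$; and the numbers $(12-\nu)i-k$, for the pairs $(k,i)$ attached to $L_1$.
\end{theorem}

\section{The families of K3 surfaces of types A, D and E}

Until Section~\ref{ssec:E} the lattice $L$ has type A or D, and $W$ is the affine space of parameters of \eqref{eq:main}. In type A put $n_0=m$ and $J=\{0,\dots,r\}$. In type D put $J=\{1,\dots,r\}$.

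\subsection{The lattices}
Divide the coordinates of $D_{16}^+$ into consecutive blocks $I_0,I_1,\dots,I_r,I_\infty$ of sizes $m,n_1,\dots,n_r,16-n$. Place $L_1$ in $I_0$ and $A_{n_j-1}$ in $I_j$. This embeds $L$ primitively. Let $\one_j$ be the sum of the standard basis vectors $e_i$ with $i\in I_j$. Then $K=L^\perp$ is generated by
\begin{equation}\label{eq:K}
D_{16-n}\subset\Z^{I_\infty},\qquad \one_j+n_je_{16}\quad(j\in J),\qquad\text{and, in type A,}\quad(\tfrac12,\dots,\tfrac12).
\end{equation}

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item Every proper even overlattice of $K$ contains a root that is not in $K$.
\item If a marked surface has its period in $\HH$, then its frame contains a root $\rho$ with one of the following properties:
\begin{itemize}
\item[$(\alpha)$] its projection to $D_{16-n}^\vee$ has the form $(\pm\frac12,\dots,\pm\frac12)$;
\item[$(\beta)$] it is not orthogonal to $D_{16-n}$, and $\rho\cdot\one_j\ne0$ for some $j\ge1$;
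\item[$(\gamma)$] $\sum_{j\ge1}|\rho\cdot\one_j|=3$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a class in $L^\vee/L$ of minimal norm $\mu\ge2$. We claim that some shortest vector in it is the projection of a vector of norm $4$ in $D_{16}^+$. Vectors with entries $\pm\frac12$ project to shortest representatives of all classes of $A_k^\vee/A_k$, and they give shortest representatives of both spinor classes of $D_m$. Adjusting the sign of the last entry proves the claim in type A, and in type D when the $D_m$-component is a spinor class.

In the remaining case $\nu\le7$. Represent the $A_{n_j-1}$-component by a vector with $k_j\le n_j/2$ equal entries $\pm1$ and all other entries zero. It contributes $k_j(1-k_j/n_j)\le n_j/4$ to $\mu$. So $\mu\ge2$ forces the $D_m$-component to be the vector class, and $\sum k_j\in\{2,3\}$. Add an entry $1$ in $I_0$, and also one in $I_\infty$ if $\sum k_j=2$. This proves the claim.

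Let $\kappa\in K^\vee$ be the other projection of the vector just constructed, so that $\kappa^2=4-\mu$. A nonzero isotropic class of $K^\vee/K$ corresponds to a class with $\mu$ even and positive. Then $\kappa$ lies in the given class and is a root. This proves (i).

If the period is orthogonal to $v+\lambda$, then $v+\lambda+\kappa\in\Lambda$ gives a root of the frame with projection $\kappa$. It satisfies $(\alpha)$, $(\beta)$ or $(\gamma)$. For a hyperplane of the first kind, a root $e_i+e_{16}$ with $i\in I_j$ satisfies $(\beta)$.
\end{proof}

\subsection{Singular fibers}
Give $u,x,y$ the weights $2,6,9$ and $\phi_j$ the weight $n_j$ for $j\ge1$. In type A give $\phi_0$ the weight $12-\nu$. In type D give $G$ and $H$ the weights $12-\nu$ and $18-2\nu$. Then \eqref{eq:main} is homogeneous, $\omega$ has weight $-1$, and the parameters have exactly the weights listed in Theorem~\ref{thm:WW}.

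The degree of $\phi$ in $z$ is at most $3$ in type A and at most $2$ in type D. So the right-hand side $F$ of \eqref{eq:main} is a monic cubic in $x$. With $N=a^2-sb^2$ we have
\begin{equation}\label{eq:norm}
sF=(sx+aG)^2-N\,(G^2-sH).
\end{equation}
Write $\phi_j=a_j(u)+z\,b_j(u)$. Then $N$ is the product of the polynomials $a_j^2-sb_j^2$ over the factors of $\phi$.

As an auxiliary family we also allow type A with $m=0$. There $\phi_0=\psi$ is a constant and $J=\{1,\dots,r\}$. For $m\ge2$, the space $W$ contains linear subspaces
\[
W^{(0)}\subset W^{(2)}\subset W
\]
on which \eqref{eq:main} becomes the family of type A with the same $L_0$ and with $m=0$ or $m=2$. In type A they are given by $\phi_0\in\mathcal P_0$ and $\phi_0\in\mathcal P_2$. In type D they are given by $\psi=0$, $H=0$ and $G\in\mathcal P_0$ or $G\in\mathcal P_2$, and $G$ takes the role of $\phi_0$.

\begin{proposition}\label{prop:fibers}
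The following statements hold, the first two also for $m=0$.
\begin{enumerate}
\item For every $w\in W^\circ$ the fiber at $u=\infty$ has type $I_k^*$ for some $k$. If $\psi\ne0$, then $k=12-n$. The components of this fiber on the generic member are defined over $\C(W)$.
\item The only other reducible fibers of a general member are fibers of type $I_2$ over the zeros of the $\phi_j$ with $j\in J$ and $n_j=2$.
\item The complement of $W^\circ$ has codimension at least two.
\item The map $W^\circ\to V^\circ/\SL$ is generically finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $v=1/u$ and $X=x/u^3$. All parameters have positive weight, so $F/u^9=X^2(X+1)+O(v)$. This gives a fiber of type $I_k^*$ whenever $\Delta\ne0$. Next,
\[
(sx+aG)/u^6=X(X+1)+O(v),
\]
and $N(G^2-sH)/u^n$ is a polynomial in $X$ and $v$ with constant term $\pm\psi^2$. Suppose $\psi\neq0$. Take square roots in \eqref{eq:norm} and apply the implicit function theorem. This shows that the two roots of $F$ near $X=0$ differ by $2\sqrt{\pm1}\,\psi\,v^{6-n/2}(1+o(1))$ in the coordinate $X$. Hence
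\[
\Delta=\pm4\psi^2u^{n+6}+\text{lower terms},
\]
and $k=12-n$. Since $u^3x^2$ has coefficient $1$, Tate's algorithm shows that the two far components are defined over the field generated by a square root of the leading coefficient of $\Delta$. That coefficient is a square.

(ii) Replace $\phi_0$ by $\varepsilon\phi_0$ in type A, and $(G,H,\psi)$ by $(\varepsilon G,\varepsilon^2H,\varepsilon\psi)$ in type D. Let a bar denote the substitution $s=P$. The formula for the discriminant of a cubic gives
\begin{equation}\label{eq:limit}
f=-\tfrac13P^2+O(\varepsilon),\qquad \Delta=4\varepsilon^2P^2\,\overline N\,(G^2-PH)+O(\varepsilon^3).
\end{equation}
The polynomial $P^2\overline N(G^2-PH)$ has degree $n+6$, so its zeros are the limits of all zeros of $\Delta$. The zeros of $a_j^2-Pb_j^2$ are the $u$-coordinates of the zeros of $\phi_j$ on the elliptic curve $z^2=P$. These are $n_j$ general points with sum zero. So for general parameters the zeros of $P\overline N(G^2-PH)$ are simple, except for a double zero at $\phi_j=0$ when $n_j=2$. That double zero persists in $\Delta$, because the surface is singular at $x=y=\phi_j=0$. It gives a fiber of type $I_2$.

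Near a zero $u_0$ of $P$, put $u=u_0+\varepsilon^{1/2}\xi$ and $c=(\bar aG)(u_0)\ne0$. Then
\[
\Delta=4\varepsilon^3c^2\big(P'(u_0)^2\xi^2-8c\big)+O(\varepsilon^{7/2}),
\]
so the two nearby zeros of $\Delta$ are simple.

(iii) If $\Delta=0$ identically, then $\psi=0$. The hyperplane $\psi=0$ contains $W^{(0)}$, where $\Delta$ is generically nonzero by (i). So the locus $\Delta=0$ has codimension at least two.

Suppose that the locus of equations with a $(4,6)$-point has a component $Y$ of codimension one. Then $Y$ is a cone and contains the origin. Let $W_*\subset W^{(0)}$ be the hyperplane on which $F=sx^2$. On $W_*$, a $(4,6)$-point occurs exactly along the irreducible hypersurface $\operatorname{disc}P=0$. Hence $Y\cap W_*$ is this hypersurface. At a general point $w$ of it, $P^2\prod_{j\ge1}(a_j^2-Pb_j^2)$ has no zero of order greater than $4$. By \eqref{eq:limit}, the same holds for $\Delta$ at all points of $W^{(0)}\setminus W_*$ near $w$. A $(4,6)$-point requires a zero of order at least $12$. Thus $Y\cap W^{(0)}$ has codimension two in $W^{(0)}$ at $w$, which is impossible for a hypersurface $Y$.

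(iv) An element of $\SL$ relating two general members fixes $\infty$ and the coefficient $-\frac13$ of $u^6$ in $f$. Up to a finite group it is therefore a translation. So it suffices to show that the coefficients of $f(u+c)$ and $\Delta(u+c)$ have transcendence degree $\dim W+1$ as functions of $(w,c)$. Functions are algebraically independent if their lowest terms in $\varepsilon$ are, so we may use the leading terms in \eqref{eq:limit}.

These terms determine $c$, $P$ and $\overline N(G^2-PH)$. The last polynomial determines the divisors of the $\phi_j$ on $z^2=P$ up to finitely many choices. This determines $\phi_1,\dots,\phi_r$, and in type A it determines $\phi_0$ up to sign. In type D we obtain $G^2-PH$. Its values at the three zeros of $P$ leave finitely many choices for $G$, and then for $H$ and $\psi$.
\end{proof}

\subsection{Sections}
For $j\in J$ with $n_j\ge3$, put $z_j=-a_j/b_j$. At $s=z_j^2$ we have $a=-z_jb$ and $N=0$. So we obtain a section
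\[
\sigma_j\colon\qquad x=z_j^2-P,\qquad y=z_jx-b(u,z_j^2)\,G .
\]
On a general member, let $\epsilon_j$ be the Shioda vector of $\sigma_j$. If $n_j=2$, let $\epsilon_j$ be a root of the corresponding fiber of type $I_2$.

\begin{proposition}\label{prop:marking}
The vectors $\epsilon_j$, $j\in J$, are pairwise orthogonal and $\epsilon_j^2=n_j$. This holds also for $m=0$. For $m\ge2$, there is a marking that sends $\one_j$ to $\epsilon_j$ and $D_{16-n}$ to the root lattice at infinity. It makes $W$ a marked family.
\end{proposition}

\begin{proof}
Let $n_j\ge3$. The section $\sigma_j$ meets $O$ transversally over the $\lfloor(n_j-3)/2\rfloor$ zeros of $b_j$ and nowhere else. Varying $F_6$ changes $x$ along $\sigma_j$, but not $z_j$ or $b(u,z_j^2)G$. So in general $\sigma_j$ misses the nodes of the $I_2$-fibers. If $n_j$ is even, then $x$ has degree $4$, and $\sigma_j$ meets the identity component at infinity. If $n_j$ is odd, then $x\sim-u^3$, and $\sigma_j$ meets the near component, with local contribution $1$. In both cases the height formula gives $\epsilon_j^2=n_j$.

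Let $i\ne j$ and $n_i,n_j\ge3$. The sections $\pm\sigma_j$ meet the same fiber components, so $2\,\epsilon_i\cdot\epsilon_j$ is the difference of the intersection numbers of $\sigma_i$ with $-\sigma_j$ and with $\sigma_j$.

There are no intersections at infinity. If $n_i$ and $n_j$ have different parities, the sections meet different components. If both are even, they are separated by $x/u^4$. If both are odd, they are separated by the coordinate $y/u^4$ on the near component, which equals $-\lim z_j/u+O(\varepsilon)$ on $\sigma_j$.

Over finite $u$, the functions $z_i$ and $z_j$ have no common zero or pole. Thus intersections occur only where $z_i^2=z_j^2$. There $y\ne0$ for general $F_6$, so the multiplicity is the order of $z_i^2-z_j^2$. At a zero of $z_i-z_j$, the section $\sigma_i$ meets $\sigma_j$. At a zero of $z_i+z_j$, both $\pm z_j$ are roots of $\phi$; so $b=0$, and $\sigma_i$ meets $-\sigma_j$. The functions $z_i\pm z_j$ have equally many finite zeros in general, because an involution $\phi_j(u,z)\mapsto\pm\phi_j(u,-z)$ of $W$ exchanges them. Hence $\epsilon_i\cdot\epsilon_j=0$. The remaining orthogonality relations are immediate.

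The near component corresponds to the class of $e_{16}$ in $D_{16-n}^\vee/D_{16-n}$. So the frame contains the vectors $\epsilon_j+n_je_{16}$. In type A there is also the section $\tau=(0,\bar b)$. On the generic fiber, the function $h=(y+b)/x$ satisfies
\[
h^2-s=2(a+bh)/x .
\]
Put $d=\deg_z\phi$. The function $h^2-s$ has order $2-d$ at $O$, and its only other pole is a double pole at $\tau$. It vanishes at the $d$ points $\sigma_j$, where $h=z_j$. Hence $2\tau=\sum\sigma_j$. The section $\tau$ passes through the nodes of all $I_2$-fibers and meets a far component at infinity. With a suitable labeling of the far components, the frame therefore contains the image of $(\frac12,\dots,\frac12)$.

By \eqref{eq:K} we have embedded $K$ in the frame, using classes defined over $\C(W)$. By Proposition~\ref{prop:fibers}(ii), every root of the frame lies in $K$. So the embedding is primitive by Lemma~\ref{lem:roots}(i).
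\end{proof}

Since $\dim W=\rk L+3$, Proposition~\ref{prop:fibers}(iv) shows that $p$ is dominant. In particular, a very general member has frame $K$.

\subsection{The image of the period map}

\begin{proposition}\label{prop:avoid}
The image of $p$ does not meet $\HH$.
\end{proposition}

\begin{proof}
For any $w\in W^\circ$, the specialized marking maps $D_{16-n}$ into the root lattice at infinity, which has type $D$. Since $16-n\ge5$, the image is a coordinate sublattice. So all roots of the frame project to vectors with integer coordinates, and $(\alpha)$ never occurs. We may now assume $r\ge1$.

Suppose that $Y=p^{-1}(\HH)$ is not empty. Since $\M_T$ has only finite quotient singularities, $Y$ is locally the zero set of one function. By the Remmert--Stein theorem, its closure in $W$ is $W$ or an analytic hypersurface. This closure is a cone, so it meets $W^{(2)}$ in codimension at most one. By Proposition~\ref{prop:fibers}(iii) for $W^{(2)}$, the same is true of $Y$. We obtain a contradiction by showing that $Y$ contains neither a general point of the hyperplane $W^{(0)}\subset W^{(2)}$ nor any point of $W^{(2)}\setminus W^{(0)}$.

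Let $w$ be a general point of $W^{(0)}$ or of $W^{(2)}$, and specialize the marking of $W$ to $w$. For $j\ge1$, it sends $\one_j$ to $\pm\epsilon_j$, where $\epsilon_j$ now refers to the smaller family. If $n_j=2$, this holds because the image is a root supported over $\phi_j=0$. If $n_j\ge3$, then $\sigma_j$ specializes to $\sigma_j$. So the image of $\one_j$ has orthogonal projection $\epsilon_j$ to $R_\X^\perp\otimes\mathbb Q$. Both vectors have norm $n_j$, so they are equal.

At a general point of $W^{(0)}$, every root either is some $\pm\epsilon_j$, or lies at infinity and is orthogonal to all $\epsilon_j$. So $(\beta)$ and $(\gamma)$ do not occur, and this point is not in $Y$ by Lemma~\ref{lem:roots}.

Let $K^{(2)}$ be the lattice marking the family $W^{(2)}$. At a very general point of $W^{(2)}$, the specialized marking is an embedding $K\hookrightarrow K^{(2)}$. It maps $D_{16-n}$ into $D_{14-\nu}$, and $\one_j$ to $\pm\one_j$ for $j\ge1$. There are only finitely many embeddings. By the identity theorem, one of them, composed with the $K^{(2)}$-marking, represents $p$ on all of $W^{(2)}\cap W^\circ$.

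Now let $w\in W^{(2)}\cap W^\circ$ lie outside $W^{(0)}$. By Proposition~\ref{prop:fibers}(i), the root lattice at infinity is exactly $D_{14-\nu}\subset K^{(2)}$. It is orthogonal to the $\one_j$, which excludes $(\beta)$. A root $\rho$ satisfying $(\gamma)$ must be orthogonal to $D_{14-\nu}$. We can then choose $h=(\pm\frac12,\dots,\pm\frac12)\in K^{(2)}$ with
\[
h\cdot\rho=\tfrac12\sum_{j\ge0}|\rho\cdot\one_j|\ge\tfrac32 .
\]
This product is an integer and is at most $\sqrt8$, so it equals $2$. Thus $h-\rho$ is a root satisfying $(\alpha)$ for the family $W^{(2)}$, which we have excluded. So $w\notin Y$.
\end{proof}

\subsection{Type E}\label{ssec:E}
Consider the equation
\begin{equation}\label{eq:E}
y^2=x^3+M+Q(x,u)+\sum_{i=2}^{i_1}b_iu^ix+\sum_{i=3}^{i_2}c_iu^i .
\end{equation}
For $L_1=E_7$, let $Q$ be an arbitrary quadratic form. For $L_1=E_6$, let $Q$ be the square of an arbitrary linear form. The parameters are the coefficients of that quadratic or linear form, the $b_i$ and the $c_i$. The remaining data, and the weights, are as follows.
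\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
L_0&M&i_1,i_2&u,x,y&b_i&c_i&Q\ (E_7)&Q\ (E_6)\\\hline\hline
0&u^7&4,6&6,14,21&16,10,4&24,18,12,6&14,22,30&7,15\\
A_1&u^5x&4,7&4,10,15&12,8,4&18,14,10,6,2&10,16,22&5,11\\
A_2&u^8&5,7&3,8,12&10,7,4,1&15,12,9,6,3&&4,9\\\hline
\end{array}
\]
In each case $\omega$ has weight $-1$, and the parameters have the weights of Theorem~\ref{thm:WW}.

\begin{proposition}\label{prop:E}
Equation~\eqref{eq:E} defines a marked family. Its period map is dominant, and its image does not meet $\HH$.
\end{proposition}

\begin{proof}
Embed $L_0$ and $L_1$ in the two summands of $E_8\oplus E_8$. Then $K=K_0\oplus K_1$, where $K_0=E_8,E_7,E_6$ in the three rows, and $K_1=A_1$ or $A_2$ according as $L_1=E_7$ or $E_6$. For all parameters, the fiber at infinity has type $II^*$, $III^*$ or $IV^*$, with root lattice $K_0$. A general member has a fiber of type $I_2$ or $I_3$ at $u=0$, with root lattice $K_1$. By Bertini's theorem it has no other reducible fiber. The components of the fibers $IV^*$ and $I_3$ are defined over $\C(W)$, because $M$ and $Q$, respectively, are squares. Any proper even overlattice of $K$ is isometric to $E_8$ and has additional roots. So we obtain a marking.

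The map $W\to V$ has finite fibers, since $f(0)$ determines the coefficient of $x^2$ up to sign. Pairs with $\deg f\le5$, $\deg g\le8$ and a finite $(4,6)$-point depend on at most $6$ parameters, whereas $\dim W\ge9$. Thus $W$ is a marked family. An element of $\SL$ relating two general members fixes $0$, $\infty$ and the coefficient of $M$. It therefore lies in a finite group, and $p$ is dominant.

Every class of $L^\vee/L$ has minimal norm at most $2$, so $\HH$ contains only hyperplanes of the first kind. A period on one of them would give a root of the frame that is neither in $K_0$ nor orthogonal to it. This contradicts the type of the fiber at infinity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:free}}]
By Lemma~\ref{lem:period} and Propositions~\ref{prop:avoid} and~\ref{prop:E}, pullback defines a graded homomorphism $p^*\colon M_*^!(\Ot(T))\to\C[W]$. It is injective because $p$ is dominant. By Theorem~\ref{thm:WW} both rings have the same Hilbert series, so $p^*$ is an isomorphism.

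The parameters, now regarded as modular forms, define a holomorphic map $\iota\colon\M_T\setminus\HH\to W$ with $\iota\circ p=\mathrm{id}$. There are two maps from $\M_T\setminus\HH$ to the affine quotient $V/\!/\SL$, one through $\iota$ and one through \eqref{eq:torelli}. They agree on the image of $p$, and hence everywhere. Since the points of $V^\circ$ are stable, $\iota$ takes values in $W^\circ$. The identity theorem now gives $p\circ\iota=\mathrm{id}$.
\end{proof}

\section{The \texorpdfstring{$D_n$}{Dn}-family for \texorpdfstring{$9\le n\le15$}{n from 9 to 15}}

The complement of $D_n$ in $D_{16}^+$ is $K=D_{16-n}$, where $D_3=A_3$, $D_2=A_1\oplus A_1$ and $D_1=\langle4\rangle$. For $9\le n\le15$ this lattice has no proper even overlattice, so each embedding of it in a frame is primitive. Put $W_n=\operatorname{Spec}R_n$, graded by the weight $k$. We give $u,x,y$ in the short Weierstrass equation the weights $0,2,3$.

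\subsection{The cases \texorpdfstring{$9\le n\le13$}{n from 9 to 13}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Dn}\,(i)}]
For $n\ge11$ the variety $W_n$ is an affine space. For $n=10$ it is a quadric cone of rank four. For $n=9$ it is a double cover of the normal cone $(A_3,B_5,C_7)=(\alpha^2,2\alpha\beta,\beta^2)$, with equation
\[
\psi^2=2\alpha\,(C_6\alpha^3-B_4\alpha^2\beta-\beta^3).
\]
The branch divisor is reduced and nonempty. So each $W_n$ is a normal irreducible complete intersection of dimension $n+5$.

With undefined coefficients read as zero, the derivation is given by $\partial A_4=0$ and
\[
\partial A_3=4A_4,\qquad \partial B_j=(j+1)B_{j+1}-2A_3A_{j-2},\qquad \partial C_j=(j+1)C_{j+1}-A_3B_{j-2}.
\]
These formulas show that $\partial$ preserves the relations. In particular, modulo $A_4,B_6,C_8$ it kills $B_5^2-4A_3C_7$, and
\[
\partial(2A_3^2C_6-A_3B_4B_5-B_5C_7)=-4A_3(B_5^2-4A_3C_7).
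\]
Shifts in $x$ do not change the short Weierstrass form, so $\partial f=f'$ and $\partial g=g'$. Let $\mathcal B\subset\SL$ be the stabilizer of $\infty$. It acts on $W_n$ through $\exp(c\partial)$ and through multiplication by $\mu^{2\ell}$ in bidegree $(k,\ell)$, and the map $W_n\to V$ is equivariant. The ring in the theorem is $R_n^{\mathcal B}$.

If $f=g=0$, then $F=(x+\frac13A_4u^4+\frac13A_3u^3)^3$. Its constant term has degree at most $8$, so $F=x^3$. Thus the graded morphism $W_n\to V$ is finite. The set $V\setminus V^\circ$ has dimension $13$. Its intersection with $V_6\oplus V_9$, which contains the image of $W_9$, has dimension $12$. So $W_n\setminus W_n^\circ$ has codimension at least two.

Varying $C_0$ shows that a general member has no reducible fiber over finite $u$. Tate's algorithm gives the following fibers at infinity. The last column distinguishes the components that are permuted by automorphisms of the Dynkin diagram.
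\[
\begin{array}{|c|c|l|}\hline
13&I_4&y/(u^2x)=\pm\psi\\
12&I_0^*&x/u^3=0,\ (-A_3\pm\psi)/2\\
11&I_1^*&y/u^4=\pm\psi\\
10&I_2^*&x/u^2=(-B_5\pm\psi)/(2A_3)\\
9&I_3^*&y/u^3=\pm\psi/(\sqrt2A_3)\\\hline
\end{array}
\]
For $n=9$ one first shifts $x$ by $x_0u^2$, where $x_0=-B_5/(2A_3)$, and uses $x_0^3+B_4x_0+C_6=\psi^2/(2A_3^2)$. This labeling of the components makes $W_n$ a marked family.

We check the hypotheses of Lemma~\ref{lem:invariants}. Two very general members with the same period are related by an element of $\mathcal B$ that respects the labeling. So we may assume that they have the same pair $(f,g)$ and the same labeling. For $n\ne12$, the terms of degree at least $3$ in the expansion of $-9g/(2f)$ at infinity are $A_4u^4+A_3u^3$. For $n=12$, the number $A_3/3$ is the root of $X^3+f_6X+g_9$ that belongs to the first labeled component; here subscripts denote coefficients of powers of $u$. Hence $F$ is determined, and the labeling determines $\psi$. This proves (a).

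For (b), note that $Y=\SL\times^{\mathcal B}W_n^\circ$ is finite over $\mathbb P^1\times V^\circ$, and so proper over $V^\circ$. The map $p$ extends to an $\SL$-invariant map on $Y$. Suppose that a sequence $p(w_i)$ converges in $\M_T$. By \eqref{eq:torelli}, suitable $\SL$-translates of the pairs $(f,g)(w_i)$ converge in $V^\circ$. By properness, the corresponding points of $Y$ have a convergent subsequence. So the image of $p$ is closed. By (a) it has dimension $n+3$. Hence $p$ is surjective.
\end{proof}

\subsection{The cases \texorpdfstring{$n=14,15$}{n equal to 14 and 15}}
Equation~\eqref{eq:quartic} describes a double cover of a quadric cone, as in \cite{LO}. The classical invariants of the binary quartic $\Phi$ define a map $W_n\to V$:
\[
f=qB-\tfrac13A^2-4eC,\qquad g=q^2C-\tfrac13qAB+\tfrac2{27}A^3+eB^2-\tfrac83eAC .
\]
It is $\SL$-equivariant and invariant under \eqref{eq:subst}.

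\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Dn}\,(ii)}]
\emph{The case $n=14$.} The variety $W_{14}$ is a normal quadric cone, and $(f,g)$ is the short form of
\begin{equation}\label{eq:14}
y^2=x^3+Ax^2+qB\,x+q^2C .
\end{equation}
The locus $q=0$ has codimension three. For fixed $q\ne0$, the polynomials $f,g,A$ determine $B$ and $C$. So the triples $(A,B,C)$ that do not give K3 surfaces form a set of dimension at most $13+5$ in a space of dimension $21$. A general member has exactly two reducible fibers. They have type $I_2$ and lie over the zeros of $q$, which $\psi$ puts in order. Thus $W_{14}$ is a marked family.

The pair $(f,g)$ and the order of the two nodes determine $(q,\psi)$ up to scale. The positions of the nodes determine $A$ modulo $q$. These ambiguities are removed by \eqref{eq:subst}, which proves (a).

Now take a marked surface whose frame has rank at most $3$. Suppose first that the two generating roots of $K$ lie in different fibers. Shifting $x$ by a quartic moves both singular points to $x=0$ and gives the form \eqref{eq:14}. The Weyl group is transitive on the roots of each fiber, so the right sign of $\psi$ gives the required period. Otherwise the frame is $A_3$ and the fiber has type $I_4$. Its Tate form is \eqref{eq:14} with $q$ a square. All ordered pairs of orthogonal roots in $A_3$ are conjugate under the Weyl group, so the period is again attained. This proves (b).

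\smallskip
\emph{The case $n=15$.} The variety $W_{15}$ is an affine space. On $\psi\ne0$, every orbit of \eqref{eq:subst} contains exactly one point with $\psi=1$ and $q=0$. At that point $\sigma=(-\frac23A,B)$ is a section of $y^2=x^3+fx+g$. The map $(A,B,C)\mapsto(f,g,\sigma)$ is a bijection onto the set of Weierstrass equations with a solution in $V_4\times V_6$. On a K3 surface, such solutions are the sections disjoint from $O$. The same dimension count as before applies, and the general point of $\psi=0$ gives a K3 surface. If $E$ is the fiber class, then $\sigma-O-2E$ has norm $4$ in the frame. This makes $W_{15}$ a marked family. The marking determines $\sigma$, which proves (a).

Finally, let $v$ have norm $4$ in a frame of rank at most $2$. Suppose $v\notin R_\X$. By Riemann--Roch, the class $O+2E+v$ is the sum of a section $\sigma\ne O$ and an effective vertical divisor. Its intersection number with $O$ is zero, so $\sigma$ is disjoint from $O$. The corresponding point of $W_{15}$ is marked by a vector $v'\in v+R_\X$ of norm $4$. This coset contains neither zero nor a root. So $v$ and $v'$ project to shortest vectors in the same class of $R_\X^\vee/R_\X$. Such vectors form a single Weyl orbit, and hence $v$ and $v'$ give the same period.

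If $v\in R_\X$, then the frame is $A_1\oplus A_1$. The surface has the form \eqref{eq:14}, so it occurs in $W_{15}$ with $\psi=0$. All vectors of norm $4$ in its frame are conjugate under the Weyl group. This proves (b).
\end{proof}

\subsection{The dimension formula}
We adapt the Cayley--Sylvester count of covariants of binary forms. The point is to find the cokernel of $\partial$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Dn}\,(iii)}]
The relations of $R_n$ form a regular sequence with bidegrees $(2i,2)$, $1\le i\le14-n$. So the fraction in the theorem is $1-\zeta^{-1}$ times the bigraded Hilbert series of $R_n$. Its constant term is
\[
\sum_k\big(\dim R_n^{k,0}-\dim R_n^{k,1}\big)\,t^k .
\]
By part (i), it remains to show that $\bigoplus_kR_n^{k,1}/\partial R_n^{k,0}$ has Hilbert series $t^2+t^{14-n}+\delta_{n,12}t^{14}$.

For $n\le12$, the ring $R_n$ is an algebra over $S=\C[V_6\oplus V_9]$. It is generated by $A_3$ and $\psi$, both of which are killed by $\partial$, and $\psi^2\in S[A_3]$. For $n\le11$ we have $A_3^2=-3f_6$. So the elements $A_3^i\psi^j$ with $i,j\le1$ generate $R_n$ as an $S$-module. The ring $R_{12}$ is obtained from $S$ by adjoining a root $A_3/3$ of $X^3+f_6X+g_9$ and then the square root $\psi$. It is a free $S$-module with basis $A_3^i\psi^j$, where $i\le2$ and $j\le1$.

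Let $\mathfrak{sl}_2$ act on $S$ by regarding $f$ and $g$ as binary forms of degrees $6$ and $9$. Then $\partial$ is the raising operator, and bidegree $(k,\ell)$ has $\mathfrak{sl}_2$-weight $2\ell+k/2$. The lowest weight vectors form a complement to $\partial S$ in $S$. So our cokernel is spanned by products $A_3^i\psi^j\lambda$, where $\lambda$ is a lowest weight vector of bidegree $(k,\ell)$ with $\ell=1-i-j\ge-2$.

The $\mathfrak{sl}_2$-weight of $\lambda$ is at most zero, so $k\le8$. The lowest weight vectors with $k=4$ and $k=6$ have $\ell=-4$ and $\ell=-6$, and do not occur. Two possibilities remain. Either $\lambda$ is constant and $i+j=1$, or $\lambda$ is a multiple of the quadratic invariant $\lambda_8$ of the sextic $f$ and $i+j=3$. Hence the cokernel is spanned by
\[
A_3,\qquad\psi,\qquad\text{and, for }n=12,\quad A_3^2\,\psi\,\lambda_8 .
\]
These elements have weights $2$, $14-n$ and $14$. For $n=12$ they are linearly independent in the cokernel, because the module is free. For $n\le11$ we have $R_n^{2,0}=0$, so $A_3$ is not in the image of $\partial$. Also $\partial$ preserves the parity in $\psi$, and $R_n^{14-n,0}$ has no odd part, so $\psi$ is not in the image. This proves the formula.
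\end{proof}

\begin{thebibliography}{99}
\bibitem{CMW1} A.~Clingher, A.~Malmendier and B.~Williams, \emph{On the Vinberg family of K3 surfaces}, arXiv:2606.07849.
\bibitem{CMW2} A.~Clingher, A.~Malmendier and B.~Williams, \emph{Orthogonal modular forms and E-string limits for $U\oplus D_8(-1)$-polarized K3 surfaces}, arXiv:2609.37420.
\bibitem{HU} K.~Hashimoto and K.~Ueda, \emph{The ring of modular forms for the even unimodular lattice of signature $(2,10)$}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:1406.0332.
\bibitem{LO} R.~Laza and K.~O'Grady, \emph{GIT versus Baily--Borel compactification for K3's which are double covers of $\mathbb P^1\times\mathbb P^1$}, Adv. Math. \textbf{383} (2021); arXiv:1801.04845.
\bibitem{MN} Y.~Maeda and A.~Nagano, \emph{Moduli spaces of $(3,6)$-K3 surfaces and cubic surfaces}, arXiv:2611.26001.
\bibitem{Mir} R.~Miranda, \emph{The moduli of Weierstrass fibrations over $\mathbb P^1$}, Math. Ann. \textbf{255} (1981).
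\bibitem{Nag} A.~Nagano, \emph{Inverse period mappings of K3 surfaces and a construction of modular forms for a lattice with the Kneser conditions}, J. Algebra \textbf{565} (2021).
\bibitem{NU} A.~Nagano and K.~Ueda, \emph{The ring of modular forms for the even unimodular lattice of signature $(2,18)$}, arXiv:2102.09224.
\bibitem{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).
\bibitem{OO} Y.~Odaka and Y.~Oshima, \emph{Collapsing K3 surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type}, MSJ Memoirs \textbf{40} (2021); arXiv:1810.07685.
\bibitem{SS} M.~Sch\"utt and T.~Shioda, \emph{Mordell--Weil lattices}, Springer, 2019.
\bibitem{SV} O.~V.~Shvartsman and E.~B.~Vinberg, \emph{A criterion of smoothness at infinity for an arithmetic quotient of the future tube}, Funct. Anal. Appl. \textbf{51} (2017).
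\bibitem{Vin10} E.~B.~Vinberg, \emph{Some free algebras of automorphic forms on symmetric domains of type IV}, Transform. Groups \textbf{15} (2010).
\bibitem{Vin18} E.~B.~Vinberg, \emph{On some free algebras of automorphic forms}, Funct. Anal. Appl. \textbf{52} (2018).
\bibitem{WW20} H.~Wang and B.~Williams, \emph{On some free algebras of orthogonal modular forms}, Adv. Math. \textbf{373} (2020); arXiv:2003.05374.
\bibitem{WW24} H.~Wang and B.~Williams, \emph{Modular forms with poles on hyperplane arrangements}, Algebr. Geom. \textbf{11} (2024); arXiv:2112.06524.
\end{thebibliography}
\end{document}
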